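\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\Gsc}{\Gamma_{\mathrm{sc}}}
\newcommand{\wN}{\widetilde N}
\newcommand{\wT}{\widetilde\Theta}
\newcommand{\qandq}{\quad\text{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dependent random potentials on trees]{Schr\"odinger operators on trees with dependent random potentials: purely absolutely continuous spectrum and the size of the singular part}
\author{Claude}
\date{Autonomous unpublished manuscript}

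\begin{abstract}
We study Schr\"odinger operators on a regular rooted tree with a weak bounded random potential whose values on different branches may be strongly dependent. Suppose that the conditional means of the potential are summable along rays and that each value keeps a positive variance when all other values below its parent are known. We prove that the spectrum is then purely absolutely continuous inside the free band, away from a discrete set of energies. Neither stationarity nor any form of independence between the branches is assumed. For stationary potentials we drop boundedness and mixing, bound the expected mass of the singular spectrum explicitly, and show that the bound has the correct order.
\end{abstract}

\subjclass[2020]{Primary 47B80, 47A10, 82B44}
\keywords{Schr\"odinger operators on trees, correlated disorder, absolutely continuous spectrum, sum rules}

\maketitle

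\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By a theorem of Klein \cite{Klein}, a weak random potential with independent, identically distributed values leaves the spectrum of a regular tree purely absolutely continuous in the interior of the band. If the same random values are instead repeated over each sphere, the operator splits into one-dimensional pieces and has no absolutely continuous spectrum at any non-zero coupling. This raises the question of how much dependence Klein's theorem can tolerate. We show that purely absolutely continuous spectrum does not require the branches to be even approximately independent. Given some decay of correlations along rays, it suffices that the value at a vertex cannot be recovered from the other values below its parent. We also determine, up to a constant, how much of this local randomness a stationary potential needs in order to guarantee that the singular spectrum is small.

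We first define the operators and review what is known about them. Below, \( \C^+ \) is the upper half-plane and \( \sigma(H) \) is the spectrum of \( H \). The Borel transform of a measure \( \mu \) on \( \R \) is the function \( \int(x-z)^{-1}\dd\mu(x) \), and \( \mu=\mu^{\mathrm{ac}}+\mu^{\mathrm s} \) is the Lebesgue decomposition of \( \mu \).

\subsection{Schr\"odinger operators on trees}

Fix \( K\geq2 \) and let \( \T \) be the tree of finite words in the letters \( 1,\ldots,K \). Its root \( O \) is the empty word, and the children of \( X \) are \( X1,\ldots,XK \). We write \( |X| \) for the length of \( X \), \( X^- \) for its parent, and \( \T_X \) for the subtree formed by \( X \) and its descendants. Given \( V:\T\to\R \), set
\begin{equation}
\label{H}
(Hf)_X := K^{-1/2}\sum_{Y\sim X}f_Y+V_Xf_X,
\end{equation}
where the sum runs over the neighbors of \( X \). This operator is self-adjoint in \( \ell^2(\T) \) on the domain of \( V \). Let \( \mu_X \) be the spectral measure at \( X \) of the restriction of \( H \) to \( \T_X \), and let \( \Gamma_X(z) \) be its Borel transform. The Schur complement formula gives
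\begin{equation}
\label{rec}
\Gamma_X=\frac1{V_X-z-S_X}, \qquad S_X:=\frac1K\sum_{j=1}^K\Gamma_{Xj}.
\end{equation}
Hence, for \( z=E+\ic\eta\in\C^+ \),
\begin{equation}
\label{apriori}
\Im\Gamma_X=|\Gamma_X|^2(\eta+\Im S_X) \qandq \eta\leq|\Gamma_X|^{-1}\leq|V_X|+|z|+\eta^{-1}.
\end{equation}
When \( V\equiv0 \), we have \( \sigma(H)=[-2,2] \) and \( \mu_O \) is the semicircle law \( \dd\msc=(2\pi)^{-1}\sqrt{4-E^2}\,\dd E \). Its Borel transform satisfies \( \Gsc+1/\Gsc=-z \) and \( |\Gsc|<1 \) in \( \C^+ \).

For a random potential we use two families of \( \sigma \)-algebras. The algebra \( \mathcal F_X \) is generated by the values on \( \T_X \). For \( X\neq O \), the algebra \( \mathcal G_X \) is generated by the values on \( \T_{X^-}\setminus\{X^-,X\} \).

\subsection{Weak disorder and correlations}

Let \( V=\lambda\omega \), where \( \omega \) is a random field on \( \T \) and \( \lambda>0 \) is small. The case of independent values is well understood. Other proofs of Klein's theorem are given in \cite{FHS07,JL}, and trees of finite cone type are treated in \cite{KLW}. Energies outside the free band and the mobility edge are studied in \cite{AL,AW,DS}. For dependent values, the basic result is due to Aizenman, Sims, and Warzel.

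\begin{theorem}[\cite{ASW}]
\label{thm:ASW}
Let the law of \( \omega \) be invariant under the endomorphisms of \( \T \), and let \( \E\log(1+|\omega_O|)<\infty \). Suppose that there exists \( c>0 \) such that
\begin{equation}
\label{weak}
\E[fg]\geq c\,\E[f]\,\E[g]
\end{equation}
whenever \( X\neq Y \) are siblings and \( f,g\geq0 \) are measurable with respect to \( \mathcal F_X \) and \( \mathcal F_Y \), respectively. Then
\[
\lim_{\lambda\to0}\E\int_{-2}^2\big|\Im\Gamma_O(E+\ic0)-\Im\Gsc(E+\ic0)\big|\dd E=0.
\]
\end{theorem}

The question of whether the absolutely continuous spectrum is pure was explicitly left aside in \cite{ASW}. Moreover, \eqref{weak} fails as soon as two sibling subtrees share one non-trivial random variable. One model of the latter kind was analyzed by Froese, Hasler, and Spitzer \cite{FHS09}. There \( K=2 \), and a bounded pair \( (q_1,q_2) \) with \( \E(q_1+q_2)=0 \) is drawn independently for each sphere and repeated periodically over it. They proved that \( \mu_O \) is absolutely continuous near \( E=0 \) for small \( \lambda \) if \( 4\E(q_1q_2)<\E(q_1^2+q_2^2) \). Localization in this model is the subject of \cite{FLSSS}. We know of no general criterion for purely absolutely continuous spectrum that allows the branches to share their randomness.

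\subsection{Results and structure of the paper}

Our main theorem concerns the following class of fields, which need not be stationary.

\begin{definition}
Let \( \alpha\geq0 \) and \( s>0 \). We write \( \omega\in\mathsf D(\alpha,s) \) if \( |\omega_X|\leq1 \) for all \( X \) and there exist numbers \( \alpha_k\geq0 \) with \( \sum_{k\geq1}\alpha_k\leq\alpha \) such that, almost surely,
\begin{equation}
\label{mixing}
\big|\E[\omega_X\,|\,\mathcal F_Y]\big|\leq\alpha_{|Y|-|X|}, \quad Y\in\T_X\setminus\{X\},
\end{equation}
and
\begin{equation}
\label{variance}
\Var(\omega_X\,|\,\mathcal G_X)\geq s^2, \quad X\neq O.
\end{equation}
\end{definition}

The conditioning in \eqref{mixing} is on a single subtree, not on a whole generation. Radial fields with independent centered levels satisfy \eqref{mixing} with \( \alpha=0 \), so \eqref{variance} cannot be omitted from the next theorem.

\begin{theorem}
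\label{thm:pure}
Given \( K,\alpha,s \), there exists a set \( \mathcal R\subset\{2\cos\pi r:r\in\mathbb Q\} \), without accumulation points in \( (-2,2) \), that has the following property. For every compact interval \( I\subset(-2,2)\setminus\mathcal R \) there are \( \lambda_0,C>0 \) such that, if \( \omega\in\mathsf D(\alpha,s) \), \( 0<\lambda\leq\lambda_0 \), and \( V=\lambda\omega \), then
\begin{equation}
\label{L2}
\E\big|(H-E-\ic\eta)^{-1}(X,X)\big|^2\leq C, \quad X\in\T,\ E\in I,\ 0<\eta\leq\lambda^2.
\end{equation}
Moreover, almost surely, \( I\subset\sigma(H) \) and the spectrum of \( H \) in \( I \) is purely absolutely continuous.
\end{theorem}

Let us give three examples.

\smallskip
\noindent
{\bf Potentials lifted from a lattice.} Let \( \Pi(X)\in\Z_{\geq0}^K \) record how many times each letter occurs in \( X \). Put \( \omega_X=\xi_{\Pi(X)} \), where the \( \xi_{\vec n} \) are independent, centered, bounded by \( 1 \), and have variance at least \( s^2 \). Deterministic operators with this structure arise from multiple orthogonal polynomials \cite{ADY}. The \( n \)-th sphere has \( K^n \) vertices but carries only \( \mathcal O(n^{K-1}) \) random variables, and \eqref{weak} fails because \( \omega_{X12}=\omega_{X21} \). Nevertheless \( \omega\in\mathsf D(0,s) \), so Theorem~\ref{thm:pure} applies in every dimension \( K\geq2 \) of the lattice.

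\smallskip
\noindent
{\bf Markov fields.} Let \( \omega_O=\pm1 \) be symmetric, and let each child independently copy the sign of its parent with probability \( (1+\vartheta)/2 \), \( |\vartheta|<1 \). This is the free Ising state at an arbitrary positive temperature. Condition \eqref{mixing} holds with \( \alpha_k=|\vartheta|^k \). Condition \eqref{variance} holds since both signs have conditional probability bounded away from zero.

\smallskip
\noindent
{\bf Sums.} Let \( \omega\in\mathsf D(\alpha,s) \) and let \( \omega^\prime \) be an independent field that is bounded by \( 1 \) and satisfies only \eqref{mixing}, with the same \( \alpha \). For instance, \( \omega^\prime \) may be radial. Then \( \epsilon\omega+(1-\epsilon)\omega^\prime\in\mathsf D(\alpha,\epsilon s) \) for every \( \epsilon\in(0,1) \).

\smallskip
\noindent
{\bf Remark.} We do not know whether \( \mathcal R \) can be taken empty. For this reason Theorem~\ref{thm:pure} does not contain the results of \cite{FHS09,Klein} at the energies in \( \mathcal R \).
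\smallskip

Our second result needs no mixing, and the potential may be unbounded. Set \( V^{(j)}_X:=V_{jX} \). We call \( V \) \emph{stationary} if its law is the average of the laws of \( V^{(1)},\ldots,V^{(K)} \). This is weaker than the invariance required in Theorem~\ref{thm:ASW}.

\begin{theorem}
\label{thm:mass}
Let \( V \) be stationary with \( \E V_O^2<\infty \), and let \( \delta,\kappa>0 \), \( \beta\geq0 \). Suppose that for each child \( j \) of the root there is an event \( \Omega_j\in\mathcal G_j \), \( \PP(\Omega_j)\geq1-\beta \), on which
\begin{equation}
\label{spread}
\inf_{v\in\R}\PP\big(|V_j-v|\geq\delta\,\big|\,\mathcal G_j\big)\geq\kappa.
\end{equation}
Then, with an absolute constant \( C \),
\begin{equation}
\label{mass}
\E\int_{-2}^2(4-E^2)^{3/2}\,\dd\mu_O^{\mathrm s}(E)\leq C(K\tau+\beta), \qquad \tau:=\frac{\E V_O^2}{\kappa\delta}.
\end{equation}
For fixed \( K \), it holds that \( \E\mu_O^{\mathrm s}(\R)\to0 \) as \( \tau,\beta\to0 \). In particular, let \( V=\lambda\omega \), where \( \omega \) is stationary and square integrable. If, almost surely, none of the conditional laws of \( \omega_j \) given \( \mathcal G_j \) is a point mass, then \( \E\mu_O^{\mathrm s}(\R)\to0 \) as \( \lambda\to0 \).
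\end{theorem}

Thus, for a potential of mean square size \( \lambda \), local randomness of size \( \delta\gg\lambda^2 \) already makes most of the spectral measure absolutely continuous. This threshold cannot be improved.

\begin{theorem}
\label{thm:sharp}
Let \( K=2 \) and let \( J\subset(-2,2) \) be a compact interval. There exists \( C \) such that for every small \( \delta>0 \) one can find a bounded stationary potential for which \eqref{spread} holds almost surely with \( \kappa=1/2 \),
\[
\E V_O^2\leq C\delta, \qandq \mu_O^{\mathrm{ac}}(J)=0 \quad\text{almost surely}.
\]
\end{theorem}

The proofs build on several known ideas. The weight \( N \) in \eqref{NT} and the use of its convexity go back to \cite{FHS07,FHS09}. Inequality \eqref{gap} is from \cite{ASW}. Averaging over the free rotation is in the spirit of \cite{PF}, and the telescoping in Lemma~\ref{lem:loss} is a variant of Gordin's argument \cite{Gordin}. Lemma~\ref{lem:sum} is a form of the step-by-step sum rule of \cite{KS}; sum rules were applied on trees in \cite{Den}.

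The new step combines convexity with the resampling of a single value, as in \cite{ES}. It shows that each branching gains an amount of order \( \lambda^2(\Re\Gamma_X)^2 \), while the disorder costs \( \mathcal O(\lambda^2) \). If \( \Gamma_X \) were nearly real, the free rotation would spread it according to a Cauchy law. That law has infinite second moment, so the gain would exceed the cost, however small \( s \) is.

Section~\ref{sec:2} contains the deterministic estimates behind Theorem~\ref{thm:pure}, whose proof is completed in Section~\ref{sec:3}. Theorems~\ref{thm:mass} and~\ref{thm:sharp} are proved in Sections~\ref{sec:4} and~\ref{sec:5}. Two facts about Borel transforms are collected in Appendix~\ref{app}.

\section{The Recursion in Hyperbolic Coordinates}
\label{sec:2}

In this section and the next one, \( J\subset(-2,2) \) is a fixed compact interval and
\begin{equation}
\label{range}
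z=E+\ic\eta, \quad E\in J, \quad 0<\lambda\leq1, \quad 0<\eta\leq\lambda^2, \quad \sup_X|V_X|\leq\lambda.
\end{equation}

\subsection{The free map}

Write \( E=-2\cos\theta \), \( \theta\in(0,\pi) \), and put \( \zeta:=e^{\ic\theta} \). The map \( M(w):=-1/(E+w) \) preserves \( \C^+ \) and fixes \( \zeta \). Define
\begin{equation}
\label{NT}
\Theta(w):=\frac{w-\zeta}{w-\overline\zeta} \qandq N(w):=\frac{|w-\overline\zeta|^2}{\Im w}=\frac{4\sin\theta}{1-|\Theta(w)|^2}.
\end{equation}
A direct computation gives
\begin{equation}
\label{rot}
\Theta\circ M=\zeta^2\Theta, \qquad N\circ M=N, \qquad \frac1{w-\overline\zeta}=\frac{1-\Theta(w)}{2\ic\sin\theta}.
\end{equation}
For every vertex \( X \), set
\[
N_X:=N(\Gamma_X), \quad \Theta_X:=\Theta(\Gamma_X), \quad \wN_X:=\frac{|S_X-\overline\zeta|^2}{\Im S_X+\eta}, \quad \wT_X:=\Theta(S_X).
\]
The last two quantities do not depend on \( V_X \).

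\begin{lemma}
\label{lem:step}
With constants that depend only on \( J \), it holds that
\[
N_X^2=\wN_X^2\left(1+\frac{2V_X\Im\wT_X}{\sin\theta}+\mathcal O(\lambda^2)\right) \qandq \Theta_X=\zeta^2\wT_X+\mathcal O(\lambda).
\]
\end{lemma}
\begin{proof}
By \eqref{rec}, \( \Gamma_X=M(S_X+\ic\eta-V_X) \). Hence, \eqref{rot} yields
\[
N_X=\wN_X\left|1+(\ic\eta-V_X)\frac{1-\wT_X}{2\ic\sin\theta}\right|^2 \qandq \Theta_X=\zeta^2\Theta(S_X+\ic\eta-V_X).
\]
It remains to use \eqref{range}, \( |\wT_X|<1 \), and \( |\Theta^\prime|\leq2/\sin\theta \) in \( \C^+ \).
\end{proof}

\subsection{Auxiliary estimates, I}

The effect of averaging over the children is measured by
\begin{equation}
\label{D}
D_X:=\frac1K\sum_{j=1}^KN_{Xj}^2-\wN_X^2 \qandq \rho_{Xj}:=\frac{(K-1)\,\Im\Gamma_{Xj}}{\sum_{i\neq j}\Im\Gamma_{Xi}}.
\end{equation}

\begin{lemma}
\label{lem:convex}
We have \( D_X\geq0 \). There is a constant \( C_K \), depending only on \( K \), such that for every child \( Y \) of \( X \)
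\[
|\wN_X-N_Y|+N_Y|\wT_X-\Theta_Y|+N_Y\min\{1,|\log\rho_Y|\}\leq C_K\sqrt{D_X}.
\]
\end{lemma}
\begin{proof}
We drop \( X \) from the notation. Let \( u_j:=\Gamma_j-\overline\zeta \) and \( y_j:=\Im\Gamma_j \). Denote by \( u \), \( y \), \( \overline N \) the arithmetic means of \( u_j \), \( y_j \), \( N_j \), and put \( v_j:=u_j/y_j \), \( v:=u/y \). Then \( N_j=y_j|v_j|^2 \), \( N(S)=y|v|^2 \), and
\begin{equation}
\label{var-id}
\overline N-N(S)=\frac1K\sum_jy_j|v_j-v|^2=\frac1K\sum_jN_j\left|1-\frac v{v_j}\right|^2.
\end{equation}
Thus, \( \wN\leq N(S)\leq\overline N \), and
\[
D=\frac1K\sum_j\big(N_j-\overline N\big)^2+\big(\overline N^2-\wN^2\big)
\]
is a sum of two non-negative terms. Therefore \( |N_j-\overline N|\leq\sqrt{KD} \) and \( \overline N-\wN\leq\sqrt D \), so both \( \wN \) and \( N(S) \) lie within \( 2K\sqrt D \) of \( N_j \). This bounds the first term in the lemma.

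Since \( D\geq\overline N(\overline N-N(S)) \) and \( \overline N\geq N_j/K \), we also get from \eqref{var-id} that
\[
|1-v/v_j|\leq K\epsilon, \qquad \epsilon:=\sqrt D/N_j.
\]
The last two terms in the lemma add up to at most \( 3N_j \), so we may assume that \( \epsilon \) is smaller than a constant depending on \( K \). Then
\[
\frac y{y_j}=\frac{N(S)}{N_j}\left|\frac{v_j}v\right|^2=1+\mathcal O(K\epsilon) \qandq \frac u{u_j}=\frac v{v_j}\,\frac y{y_j}=1+\mathcal O(K\epsilon).
\]
The claim now follows from \( \wT-\Theta_j=(1-\Theta_j)(1-u_j/u) \) and \( (K-1)/\rho_j=Ky/y_j-1 \).
\end{proof}

\subsection{Auxiliary estimates, II}

Call a continuous function \( \Phi \) on \( \C \) \emph{admissible} if \( 0\leq\Phi(w)\leq(\Re w)^2 \) and its support is a compact subset of \( \{|\Re w|\geq1\} \). We set \( \Phi(\infty):=0 \).

\begin{lemma}
\label{lem:orbit}
For every \( A>0 \) there exist an admissible \( \Phi \) and a finite set \( \mathcal R_J\subset\{2\cos\pi r:r\in\mathbb Q\} \) such that for each \( E\in J\setminus\mathcal R_J \) one can find \( n\geq1 \) with
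\begin{equation}
\label{orbit}
\sum_{l=0}^{n-1}\Phi\big(M^l(w)\big)\geq2An, \quad w\in\R\cup\{\infty\}.
\end{equation}
\end{lemma}
\begin{proof}
The map \( \Theta \) conjugates \( M \) on \( \R\cup\{\infty\} \) to the rotation of the unit circle by \( \zeta^2 \). Normalized arclength corresponds to the measure \( \pi^{-1}\sin\theta\,|w-\zeta|^{-2}\dd w \), whose density is at least \( c/(1+w^2) \) for all \( E\in J \). Hence, there is an admissible \( \Phi \) such that the mean of \( \Phi\circ\Theta^{-1} \) over the circle is at least \( 4A \) for all \( E\in J \).

The functions \( \Phi\circ\Theta^{-1} \), \( E\in J \), are equicontinuous. So there is \( q_0 \) such that their means over the vertices of any inscribed regular \( q \)-gon, \( q>q_0 \), are at least \( 3A \). Let \( \mathcal R_J \) consist of those \( E\in J \) for which \( \zeta^2 \) is a root of unity of order at most \( q_0 \). If \( \zeta^2 \) has finite order \( q>q_0 \), take \( n=q \). If it has infinite order, the ergodic averages of a continuous function converge uniformly to its mean, and any large \( n \) works.
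\end{proof}

\begin{lemma}
\label{lem:path}
Let \( \Phi \) be admissible and let \eqref{orbit} hold at \( E_0\in J \). There exists \( B \) such that
\begin{equation}
\label{path}
AnN_{X_n}^2\leq\sum_{l=1}^nN_{X_l}^2\Phi(\Gamma_{X_l})+B\left(1+\sum_{l=0}^{n-1}D_{X_l}\right)
\end{equation}
whenever \eqref{range} holds, \( |E-E_0|\leq1/B \), \( \lambda\leq1/B \), and \( X_{l+1} \) is a child of \( X_l \) for \( 0\leq l<n \).
\end{lemma}
\begin{proof}
Otherwise, there is a sequence of parameters, potentials, and paths that violate \eqref{path} with \( B\to\infty \). Along it, \( E\to E_0 \), \( \lambda\to0 \),
\[
N_{X_n}\to\infty, \qandq D_{X_l}/N_{X_n}^2\to0, \quad 0\leq l<n.
\]
By Lemmas~\ref{lem:step} and~\ref{lem:convex} and downward induction on \( l \),
\[
N_{X_l}/N_{X_n}\to1 \qandq \Theta_{X_l}-\zeta^2\Theta_{X_{l+1}}\to0.
\]
Also, \( |\Theta_{X_n}|\to1 \) by \eqref{NT}. After passing to a subsequence, we get \( \Gamma_{X_l}\to M^{n-l}(w) \) on the Riemann sphere, where \( w\in\R\cup\{\infty\} \) and \( M \) corresponds to \( E_0 \). Divide the inequality opposite to \eqref{path} by \( N_{X_n}^2 \) and take the limit. By \eqref{orbit}, this gives \( An\geq2An \), which is false.
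\end{proof}

\section{Proof of Theorem~\ref{thm:pure}}
\label{sec:3}

Let \( \omega\in\mathsf D(\alpha,s) \) and \( V=\lambda\omega \). For a vertex \( X \) and \( l\geq0 \), put
\[
m_l(X):=K^{-l}\sum_{|Y|=l}\E N_{XY}^2 \qandq g_l(X):=K^{-l}\sum_{|Y|=l}\E D_{XY},
\]
where \( XY \) is the concatenation of the words. Given an integer \( L\geq1 \), to be chosen later, set
\[
m_*:=\sup_X\E N_X^2 \qandq g_*:=\sup_X\sum_{l=0}^{L-1}g_l(X).
\]
Since \( \eta>0 \), both numbers are finite by \eqref{apriori}. Also, \( \E\wN_X^2\leq m_* \) because \( D_X\geq0 \). Our goal is to bound \( m_* \) independently of \( \eta \).

\subsection{The cost of the disorder}

\begin{lemma}
\label{lem:loss}
There is a constant \( C_1=C_1(K,\alpha,J) \) such that for all \( X \) and \( 1\leq r\leq L \)
\begin{equation}
\label{loss}
m_0(X)+\sum_{l=0}^{r-1}g_l(X)\leq m_r(X)+C_1\left(\lambda^2Lm_*+\sqrt{\lambda^2Lm_*g_*}\right).
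\end{equation}
\end{lemma}
\begin{proof}
In this proof, \( C \) depends only on \( K,\alpha,J \). Put \( F_X:=\wN_X^2\wT_X \). By Lemma~\ref{lem:step} and \eqref{D},
\begin{equation}
\label{loss1}
m_0(X)+g_0(X)\leq m_1(X)+C\lambda^2m_*+C\lambda\big|\E[\omega_XF_X]\big|.
\end{equation}
Let \( Y \) be a child of \( X \). Comparing both \( F_X \) and \( \zeta^2F_Y \) with \( N_Y^2\Theta_Y \), we get from Lemmas~\ref{lem:convex} and~\ref{lem:step} that
\[
|F_X-\zeta^2F_Y|\leq C\sqrt{D_X}\big(\wN_X+N_Y\big)+C\lambda\wN_Y^2.
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{loss2}
\E|F_X-\zeta^2F_Y|\leq C\sqrt{m_*\E D_X}+C\lambda m_*.
\end{equation}
Take any ray \( X=X_0,X_1,\ldots \) leading away from the root and write
\[
F_X=\sum_{k=0}^{p-1}\zeta^{2k}\big(F_{X_k}-\zeta^2F_{X_{k+1}}\big)+\zeta^{2p}F_{X_p}.
\]
The \( k \)-th summand is \( \mathcal F_{X_k} \)-measurable and the last term is \( \mathcal F_{X_p} \)-measurable. Multiply by \( \omega_X \), take the expectation, and apply \eqref{mixing} and \eqref{loss2}, with \( \alpha_0:=1 \). The last term contributes at most \( \alpha_pm_* \), which tends to zero as \( p\to\infty \). Averaging over uniformly distributed rays and using concavity of the square root, we obtain
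\[
\big|\E[\omega_XF_X]\big|\leq C\lambda m_*+C\sum_{k\geq0}\alpha_k\sqrt{m_*g_k(X)}.
\]
Insert this into \eqref{loss1}, apply the result to the descendants of \( X \) at distance \( l \), and average once more:
\[
m_l(X)+g_l(X)\leq m_{l+1}(X)+C\lambda^2m_*+C\lambda\sum_{k\geq0}\alpha_k\sqrt{m_*g_{l+k}(X)}.
\]
The sum \( \sum_{l<L}g_{l+k}(X) \) is an average of the sums that define \( g_* \). Thus, \( \sum_{l<L}\sqrt{g_{l+k}(X)}\leq\sqrt{Lg_*} \) for every \( k \). Summation over \( l<r \) gives \eqref{loss}.
\end{proof}

\subsection{Resampling one value}
\label{ss:resample}

Fix \( Y\neq O \). On an extension of the probability space, let \( V_Y^\prime \) be a copy of \( V_Y \) that is conditionally independent of it given \( \mathcal G_Y \). Primes will mark quantities computed with \( V_Y^\prime \) in place of \( V_Y \). This replacement changes neither \( S_Y \) nor the functions \( \Gamma \) at the siblings of \( Y \). Therefore, by \eqref{rec} and \eqref{apriori},
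\begin{equation}
\label{ratio}
\frac{\rho_Y}{\rho_Y^\prime}=\left|\frac{\Gamma_Y}{\Gamma_Y^\prime}\right|^2=|1+h\Gamma_Y|^2, \qquad h:=V_Y^\prime-V_Y.
\end{equation}
This identity is valid for every potential and every \( z\in\C^+ \).

\begin{lemma}
\label{lem:gain}
There is a constant \( C_2=C_2(K,s) \) such that for every admissible \( \Phi \) and all \( \lambda\leq\lambda_1(\Phi,J) \)
\[
\E\big[N_Y^2\Phi(\Gamma_Y)\big]\leq C_2\lambda^{-2}\E D_{Y^-}, \quad Y\neq O.
\]
\end{lemma}
\begin{proof}
The variable \( D:=D_{Y^-} \) does not depend on \( V_{Y^-} \). Hence, it is a function of \( V_Y \) and of the values that generate \( \mathcal G_Y \), and so \( \E D^\prime=\E D \). By Lemma~\ref{lem:step}, \( N_Y\leq2N_Y^\prime \) for small \( \lambda \). Thus, Lemma~\ref{lem:convex} and \eqref{ratio} give
\[
N_Y\min\big\{1,2\big|\log|1+h\Gamma_Y|\big|\big\}\leq2C_K\big(\sqrt D+\sqrt{D^\prime}\big).
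\]
Let \( |w|\leq t \) on the support of \( \Phi \), where \( t\geq1 \), and let \( \lambda\leq1/(4t^2) \). Since \( |h|\leq2\lambda \), on this support we have \( |hw|\leq1/2 \) and
\[
\big|\log|1+hw|-h\Re w\big|\leq h^2t^2\leq|h\Re w|/2.
\]
It follows that \( h^2N_Y^2\Phi(\Gamma_Y)\leq8C_K^2(D+D^\prime) \). Finally, \( \E[h^2\,|\,\mathcal G_Y,V_Y]\geq\lambda^2s^2 \) by \eqref{variance}. This proves the lemma with \( C_2=16C_K^2s^{-2} \).
\end{proof}

It is essential that \( C_2 \) does not depend on \( \Phi \).

\subsection{The moment bound}

Choose \( \epsilon>0 \) such that \( C_1(\epsilon+\sqrt{2\epsilon})\leq1/4 \), and put \( A:=32C_2/\epsilon \). Let \( \Phi \) and \( \mathcal R_J \) be given by Lemma~\ref{lem:orbit}. They depend only on \( K,\alpha,s,J \). Fix \( E_0\in J\setminus\mathcal R_J \) and take \( n \) and \( B \) from Lemmas~\ref{lem:orbit} and~\ref{lem:path}. Let \( |E-E_0|\leq1/B \). Let \( \lambda \) be so small that Lemmas~\ref{lem:path} and~\ref{lem:gain} apply, \( B\leq C_2\lambda^{-2} \), and there is a multiple \( L \) of \( n \) with
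\[
\epsilon/2\leq\lambda^2L\leq\epsilon.
\]

First, \eqref{loss} with \( r=L \) gives \( g_*\leq m_*+C_1(\epsilon m_*+\sqrt{\epsilon m_*g_*}) \). If \( g_* \) exceeded \( 2m_* \), the right-hand side would be at most \( g_*/2+g_*/8 \), which is impossible. Hence, \( g_*\leq2m_* \), and \eqref{loss} implies
\begin{equation}
\label{final1}
m_0(X)\leq m_r(X)+m_*/4, \quad 1\leq r\leq L.
\end{equation}

Second, take the expectation in \eqref{path} and average over all paths that start at the descendants of \( X \) at distance \( l \). By Lemma~\ref{lem:gain},
\[
An\,m_{l+n}(X)\leq2C_2\lambda^{-2}\sum_{i=l}^{l+n-1}g_i(X)+B.
\]
Sum these inequalities over \( l=0,n,\ldots,L-n \). We find that for some \( r\in\{n,2n,\ldots,L\} \)
\begin{equation}
\label{final2}
m_r(X)\leq\frac{2C_2g_*}{A\lambda^2L}+\frac BA\leq\frac{8C_2m_*}{A\epsilon}+\frac BA=\frac{m_*}4+\frac BA.
\end{equation}
Combining \eqref{final1} with \eqref{final2} and taking the supremum over \( X \), we arrive at
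\begin{equation}
\label{moment}
m_*\leq2B/A.
\end{equation}

\subsection{Spectral consequences}

Let \( J_0:=\varnothing \) and \( J_k:=[-2+1/k,2-1/k] \), \( k\geq1 \). Define
\[
\mathcal R:=\bigcup_{k\geq1}\big(\mathcal R_{J_{k+1}}\cap(J_k\setminus J_{k-1})\big).
\]
This set has no accumulation points in \( (-2,2) \). Every other point of \( (-2,2) \) has a neighborhood in which a bound of the form \eqref{moment} holds for all small \( \lambda \). Choose a compact interval \( I^\prime\subset(-2,2)\setminus\mathcal R \) that contains \( I \) in its interior. Since \( N(w)\geq\sin^2\theta/\Im w \), compactness gives \( \lambda_0,C \) such that
\begin{equation}
\label{inverse}
\E\big[(\Im\Gamma_X(E+\ic\eta))^{-2}\big]\leq C, \quad X\in\T,\ E\in I^\prime,\ \lambda\leq\lambda_0,\ 0<\eta\leq\lambda^2.
\end{equation}
Let \( G_X:=(H-z)^{-1}(X,X) \). By the Schur complement formula, \( -1/G_X \) is the sum of \( z-V_X+S_X \) and a term with non-negative imaginary part. Hence, \( |G_X|\leq K/\Im\Gamma_{X1} \), and \eqref{L2} holds on \( I^\prime \). By Fatou's lemma, almost surely,
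\[
\liminf_{\eta\to0}\int_{I^\prime}|G_X(E+\ic\eta)|^2\dd E<\infty \quad\text{for all } X\in\T.
\]
A measure whose Borel transform has this property is absolutely continuous in the interior of \( I^\prime \), see \cite[Theorem~4.1]{Klein}. Thus, \( H \) has no singular spectrum there. Applying Fatou's lemma to \eqref{inverse}, we also see that, almost surely, \( \Im\Gamma_O(E+\ic0)>0 \) for almost every \( E\in I^\prime \). Hence, \( I\subset\sigma(H) \). \qed

\section{Proof of Theorem~\ref{thm:mass}}
\label{sec:4}

\subsection{Large values of the Green function}

For \( z\in\C^+ \), set
\[
\gamma(z):=-\E\log|\Gamma_O(z)| \qandq Q:=\log\Im S_O-\frac1K\sum_{j=1}^K\log\Im\Gamma_j\geq0.
\]
All these logarithms are integrable by \eqref{apriori}. Stationarity and the inequality \( \Im\Gamma_O\geq|\Gamma_O|^2\Im S_O \) give
\begin{equation}
\label{gap}
\E Q\leq2\gamma(z).
\end{equation}

\begin{lemma}
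\label{lem:tail}
For every \( z\in\C^+ \) and every child \( j \) of the root,
\[
\PP\big(\Omega_j\cap\{|\Gamma_j(z)|>3/\delta\}\big)\leq18K\gamma(z)/\kappa.
\]
\end{lemma}
\begin{proof}
Apply concavity of the logarithm to the children other than \( j \). With \( \rho_j \) defined in \eqref{D}, this gives
\[
KQ\geq K\log\frac{\rho_j+K-1}K-\log\rho_j.
\]
The right-hand side decreases for \( \rho_j<1 \) and increases for \( \rho_j>1 \). At \( \rho_j=1/2 \) and at \( \rho_j=2 \) it is increasing in \( K \) and equals \( \log(9/8)>1/9 \) when \( K=2 \). Hence, by \eqref{gap},
\[
\PP(\rho_j\geq2)+\PP(\rho_j\leq1/2)\leq18K\gamma(z).
\]
Now resample \( V_j \) as in Section~\ref{ss:resample}. If \( |\Gamma_j|>3/\delta \) and \( |h|\geq\delta \), then \( \rho_j/\rho_j^\prime\geq4 \) by \eqref{ratio}, so \( \rho_j\geq2 \) or \( \rho_j^\prime\leq1/2 \). The variables \( \rho_j \) and \( \rho_j^\prime \) have the same law, and \( \PP(|h|\geq\delta\,|\,\mathcal G_j,V_j)\geq\kappa \) on \( \Omega_j \) by \eqref{spread}. The claim follows.
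\end{proof}

\subsection{The singular mass}

Let \( \phi(E):=(4-E^2)^{3/2} \) on \( [-2,2] \) and \( \phi:=0 \) elsewhere. Since \( \phi\leq8 \), we may assume that \( \beta\leq1/2 \). Then \( \E V_O^2\geq\kappa\delta^2/2 \) by \eqref{spread} and stationarity. As \( \kappa\leq1 \), this gives
\begin{equation}
\label{small}
\delta\leq2\tau \qandq \E V_O^2\leq2\tau^2.
\end{equation}
Lemma~\ref{lem:sum}, applied to \( -1/\Gamma_O=z-V_O+S_O \), shows that
\[
\int\gamma(E+\ic\eta)\dd\msc(E)\leq\frac14\E V_O^2+\eta.
\]
Put \( t:=3/\delta \) and \( \Lambda_j:=\{E:|\Gamma_j(E+\ic0)|>t\} \). Since \( \phi\,\dd E\leq8\pi\,\dd\msc \), Lemma~\ref{lem:tail} and Fatou's lemma yield
\[
\E\left[1_{\Omega_j}\int_{\Lambda_j}\phi\,\dd E\right]\leq\frac{36\pi K}\kappa\,\E V_O^2.
\]
Apply Lemma~\ref{lem:level} to \( \mu_j \) on \( \Omega_j \) and use \( \phi\leq8 \) on its complement. We get
\[
\E\int\phi\,\dd\mu_j^{\mathrm s}\leq216\pi K\tau+C\delta+8\beta.
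\]
Averaging over \( j \) and using stationarity together with \eqref{small}, we obtain \eqref{mass}.

Next, \( \Gamma_O-\Gsc=\Gamma_O\Gsc(S_O-\Gsc-V_O) \) by \eqref{rec}, and \( \E|S_O-\Gsc|\leq\E|\Gamma_O-\Gsc| \) by stationarity. Therefore,
\begin{equation}
\label{weakconv}
\E|\Gamma_O(z)-\Gsc(z)|\leq\E|V_O|/3, \quad \Im z\geq2.
\end{equation}
By \eqref{small}, \( \E\mu_O \) converges weakly to \( \msc \) as \( \tau,\beta\to0 \). Together with \eqref{mass}, this shows that
\[
\limsup\E\mu_O^{\mathrm s}(\R)\leq\msc(\{|E|\geq2-\epsilon\})
\]
for every \( \epsilon>0 \). Thus, \( \E\mu_O^{\mathrm s}(\R)\to0 \).

Finally, let \( V=\lambda\omega \) be as in the last claim of the theorem. Then \eqref{spread} holds with \( \kappa=\epsilon \) and \( \delta=\lambda\epsilon \) on events that do not depend on \( \lambda \) and whose probabilities tend to \( 1 \) as \( \epsilon\to0 \). Here \( \tau=\lambda\epsilon^{-2}\E\omega_O^2 \). Taking \( \epsilon=\lambda^{1/3} \) finishes the proof. \qed

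\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:5}

In this section, all constants depend only on \( J \).

\subsection{Construction of the potential}

Let \( R:=e^{11} \) and \( n:=\lfloor c/\delta\rfloor\geq3 \), where \( c\in(0,1) \) will be chosen below. Let \( p \) be uniformly distributed in \( \Z/n\Z \). Call a level \( l\geq0 \) a \emph{barrier} if \( l\equiv p \) or \( l\equiv p+1 \) modulo \( n \). At the barriers, let \( U_l \) be independent and uniformly distributed on \( [R,2R] \). At all other levels, put \( U_l:=0 \). Let \( \varepsilon_{l,j} \) be symmetric signs, independent of each other and of the rest. Define
\[
V_X:=U_{|X|}+\delta\varepsilon_{|X|,j},
\]
where \( j \) is the last letter of \( X \), and \( j=1 \) for the root. This potential is bounded and stationary, and \( \E V_O^2\leq8R^2/n+\delta^2\leq C\delta \). Since \( \varepsilon_{1,j} \) is independent of \( U_1 \) and \( \mathcal G_j \) taken together, \eqref{spread} holds with \( \kappa=1/2 \).

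From now on we condition on \( p \). The function \( S_X \) depends only on \( l=|X| \), and we denote it by \( S_l \). Fix \( E\in J \) at which all the boundary values \( \Gamma_X(E+\ic0) \) exist and are finite almost surely. Almost every \( E \) is such a point. With \( M \) and \( N \) as in Section~\ref{sec:2}, the boundary values satisfy
\begin{equation}
\label{chain}
S_{l-1}=T_l(S_l-U_l), \qquad T_l(w):=\frac12\sum_{j=1}^2M(w-\delta\varepsilon_{l,j}).
\end{equation}
Hence, the numbers \( \Im S_l \) are either all positive or all zero. By Kolmogorov's zero-one law, one of these alternatives holds almost surely. We assume that it is the first one and derive a contradiction. Then \( \Im\Gamma_O(E+\ic0)=0 \) almost surely, and the theorem follows from Fubini's theorem.

\subsection{The effect of the signs}

The value \( T_l(w) \) is either \( M(w\pm\delta) \) or \( M\big(w-\delta^2/(E+w)\big) \). Put \( \chi(w):=1+\delta^2|E+w|^{-2} \). In both cases \( T_l(w)=M(w^\prime) \), where
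\[
\Im w^\prime\leq\chi(w)\Im w \qandq |w-w^\prime|\leq\delta\chi(w).
\]
As \( |w^\prime-\overline\zeta|\geq\sin\theta \), we get \( |w-\overline\zeta|\leq|w^\prime-\overline\zeta|(1+\delta/\sin\theta)\chi(w) \). Therefore,
\begin{equation}
\label{signs}
\log N(T_l(w))\geq\log N(w)-C\delta-3\log\chi(w), \quad w\in\C^+.
\end{equation}

\begin{lemma}
\label{lem:wegner}
For every \( l \) it holds that \( \E\log\chi(S_l-U_l)\leq C\delta \).
\end{lemma}
\begin{proof}
If \( l \) is a barrier, integrate over \( U_l \), which is independent of \( S_l \), and use \( \int_\R\log(1+\delta^2/x^2)\dd x=2\pi\delta \). Otherwise, let \( b,b+1 \) be the first two barriers larger than \( l \). Then \( S_l-U_l=W(-U_b,-U_{b+1}) \), where
\[
W(a_1,a_2):=T_{l+1}\circ\cdots\circ T_b\big(a_1+T_{b+1}(a_2+S_{b+1})\big).
\]
The function \( \psi(w):=2\log|1+\ic\delta/(E+w)| \) is harmonic in \( \C^+ \) and satisfies \( \psi\geq\log\chi>0 \) there. Thus, \( \psi\circ W \) is positive and harmonic in each variable \( a_i\in\C^+ \), and it is continuous up to the real line. Its integral against the product of two standard Cauchy laws is therefore at most \( \psi(W(\ic,\ic)) \). The densities of \( -U_b \) and \( -U_{b+1} \) are bounded by a constant multiple of the Cauchy density. So it suffices to show that \( \psi(W(\ic,\ic))\leq C\delta \).

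Since \( |T_{b+1}(\ic+S_{b+1})|\leq1 \), the point \( \ic+T_{b+1}(\ic+S_{b+1}) \) is at a bounded hyperbolic distance from \( \zeta \). Each \( T_k \) is a holomorphic self-map of \( \C^+ \) that moves \( \zeta \) by at most \( C\delta \). By the Schwarz--Pick lemma, \( W(\ic,\ic) \) lies within distance \( C(1+n\delta)\leq2C \) of \( \zeta \). Harnack's inequality and \( \psi(\zeta)\leq2\delta \) finish the proof.
\end{proof}

\subsection{The effect of the barriers}

At a barrier, we have
\begin{equation}
\label{barrier}
\log N(S_l-U_l)-\log N(S_l)=2\log|a-U_l|-2\log|a|, \qquad a:=S_l-\overline\zeta.
\end{equation}
For any fixed \( a\in\C \), the mean of \( \log|a-U_l| \) is at least \( \log R-2 \). Considering the cases \( |a|\leq4R \) and \( |a|>4R \) separately, we see that \eqref{barrier} has an integrable negative part and mean at least \( -8 \).

Let \( b,b+1 \) be consecutive barriers. At the level \( b \) the estimate can be improved. By \eqref{chain},
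\[
|S_b-\overline\zeta|\leq\prod_{j=1}^2\big(1+|U_{b+1}-c_j|^{-1}\big),
\]
where \( c_1,c_2\in\C \) are independent of \( U_{b+1} \). The logarithm of each factor has mean at most \( 2 \). Hence, for \( l=b \), the mean of \eqref{barrier} is at least \( 2(\log R-6)=10 \).

Add these bounds, \eqref{signs}, and Lemma~\ref{lem:wegner} over one period. The variables
\[
\Delta_k:=\log N(S_{b+1+kn})-\log N(S_{b+1+(k+1)n}), \quad k\geq0,
\]
have integrable negative parts, and \( \E\Delta_k\geq2-Cn\delta\geq1 \) if \( c \) is small. They form a stationary ergodic sequence, being shifts of a function of independent, identically distributed blocks. By Birkhoff's theorem, \( \Delta_0+\cdots+\Delta_k\to\infty \) almost surely. However, \( N\geq4\sin\theta \) by \eqref{NT}, so these sums do not exceed \( \log N(S_{b+1})-\log(4\sin\theta) \). This is the desired contradiction. \qed

\smallskip
\noindent
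{\bf Remark.} The linear dependence on \( \tau \) in \eqref{mass} is also optimal. Take \( J=[-1,1] \) and \( \delta\leq q\leq1 \) with \( \delta \) small. Use the potential above with probability \( q \), and the same potential with \( U\equiv0 \) otherwise. Then \( \tau\leq Cq \). By Theorem~\ref{thm:sharp} and \eqref{weakconv}, the left-hand side of \eqref{mass} is at least a constant multiple of \( q \).

\appendix

\section{}
\label{app}

Here we prove the two lemmas on Borel transforms that were used in Section~\ref{sec:4}.

\begin{lemma}
\label{lem:sum}
Let \( v\in\R \), let \( S \) be the Borel transform of a probability measure, and put \( u(z):=z-v+S(z) \). Then
\[
\int\log|u(E+\ic\eta)|\dd\msc(E)\leq v^2/4+\eta, \quad \eta>0.
\]
\end{lemma}
\begin{proof}
Since \( |u(E+\ic\eta)|\geq\eta \), the integral is continuous under weak convergence of the measure. So we may assume that the measure has finite support. Then
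\[
u(z)=\frac{\prod_{i=0}^n(z-a_i)}{\prod_{i=1}^n(z-b_i)}, \qquad a_0<b_1<a_1<\cdots<b_n<a_n,
\]
and the expansion of \( \log(u(z)/z) \) at infinity gives \( \sum a_i^2-\sum b_i^2=v^2+2 \). Set
\[
f(x):=\frac{x^2}4-\int\log|x+\ic\eta-E|\dd\msc(E).
\]
It follows from \( \Gsc+1/\Gsc=-z \) that
\[
f^\prime(x)=\frac x2+\Re\Gsc(x+\ic\eta)=x\left(\frac12-\frac1{1+|\Gsc(x+\ic\eta)|^{-2}}\right),
\]
which has the sign of \( x \). Pair each \( b_i<0 \) with \( a_{i-1} \) and each \( b_i\geq0 \) with \( a_i \). One zero is left unpaired, so \( \sum f(a_i)-\sum f(b_i)\geq f(0) \). Moreover, \( f(0)\geq1/2-\eta \), because \( \int\log|E|\dd\msc=-1/2 \) and \( |\Gsc|<1 \). The integral in the lemma equals \( (v^2+2)/4-\sum f(a_i)+\sum f(b_i) \), and the claim follows.
\end{proof}

The singular part of a measure is determined by the asymptotics of the level sets of its Borel transform, see \cite{Pol}. We need an inequality at one fixed level. Let \( \phi \) be as in Section~\ref{sec:4}.

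\begin{lemma}
\label{lem:level}
Let \( \Gamma \) be the Borel transform of a probability measure \( \mu \), let \( t>0 \), and put \( \Lambda:=\{E:|\Gamma(E+\ic0)|>t\} \). Then, with an absolute constant \( C \),
\[
\int\phi\,\dd\mu^{\mathrm s}\leq2t\int_\Lambda\phi\,\dd E+\frac Ct.
\]
\end{lemma}
\begin{proof}
The function
\[
f(w):=6\,\frac{|w|^2-1}{|w+\ic|^2}=6-12\,\Re\frac\ic{w+\ic}
\]
is harmonic in \( \C^+ \). In the closed half-plane it is at most \( 6 \), it is non-positive for \( |w|\leq1 \), and it is at least \( 3 \) for \( |w|=3 \). Define \( F(w):=\max\{\Im w,f(w)\} \) for \( |w|<3 \) and \( F:=f \) otherwise. Then \( F \) is subharmonic in \( \C^+ \) and continuous up to the boundary. Also, \( 0\leq F\leq6 \), and \( F(w)=\Im w \) for \( |w|\leq1 \).

Let \( \eta:=1/t \) and \( P(x):=\eta/(\pi(x^2+\eta^2)) \). On the line \( \Im z=\eta \) we have \( |\Gamma|\leq t \), and therefore \( tF(\Gamma/t)=\Im\Gamma=\pi P*\mu \). The bounded subharmonic function \( tF(\Gamma/t) \) does not exceed the Poisson integral of its boundary values, which are at most \( \Im\Gamma(E+\ic0)+6t1_\Lambda(E) \). The Poisson integral of the first summand is \( \pi P*\mu^{\mathrm{ac}} \). Hence,
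\[
\pi P*\mu^{\mathrm s}\leq6t\,P*1_\Lambda.
\]
Integrate this inequality against \( \phi \) and move the convolution onto \( \phi \). The Fourier transform of \( \phi \) is \( \mathcal O\big((1+|\xi|)^{-5/2}\big) \), so \( \|P*\phi-\phi\|_\infty\leq C\eta \). Finally, the Lebesgue measure of \( \Lambda \) is at most \( C/t \), by the weak-type inequality \cite{Loomis} for \( \Re\Gamma \) and Chebyshev's inequality for \( \Im\Gamma \). Since \( 6/\pi<2 \), the lemma follows.
\end{proof}

\end{document}
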